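\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\matr}[1]{\bm{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vx}{\bm{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hr}{\mathsf{H}}
\newcommand{\Pb}{P_{\mathrm{b}}}
\newcommand{\PB}{P_{\mathrm{B}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\triangleq}
\newcommand{\perm}{\operatorname{perm}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Quasi-Cyclic LDPC Codes:\\
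Generic Lifts of Regular Proto-Graphs Achieve Capacity,
with Error Probability Set by the Minimum Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum Hamming distance of a quasi-cyclic (QC) low-density parity-check (LDPC) code is bounded by a sum of permanents of its weight matrix, however large the circulants are. We show that this restriction determines the error floor but does not keep the threshold away from capacity. Fix a gap to capacity, take any regular proto-graph of sufficiently large degree, and lift it with exponents that satisfy no short linear relation. On every binary memoryless symmetric channel whose capacity exceeds the design rate by that gap, the bit error probability of optimal decoding is then exponentially small in the minimum Hamming distance. The condition on the exponents holds for explicit choices, and for almost all choices when the circulants are large.

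For $J\times I$ arrays of weight-$w$ circulants we find the exact exponent. At every rate below capacity the bit error probability is $Z^{(1+o(1))D}$ as $wJ\to\infty$, where $Z$ is the Bhattacharyya parameter and $D=w^J(J+1)!$ is the permanent bound. For $J\geq2$ these codes achieve capacity under block decoding, and their block error probability jumps from $0$ to $1$ at circulant size $Z^{-(1+o(1))D}$. The bit error bounds also hold for time-invariant LDPC convolutional codes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{quasi-cyclic} (QC) low-density parity-check (LDPC) code is given by a $J\times I$ array of sparse $r\times r$ circulants. The weights of the circulants form the weight matrix $\matr{A}$, which describes the proto-graph of the code. Circulants commute, and this forces codewords of bounded weight. MacKay and Davey~\cite{MD} showed that an array of circulant permutation matrices has minimum Hamming distance at most $(J+1)!$. Smarandache and Vontobel~\cite[Theorem~8]{SV} proved the general upper bound
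\begin{align}
 D(\matr{A})\defeq
 \operatorname*{min^{*}}_{\set{S}\subseteq[I],\ |\set{S}|=J+1}\
 \sum_{i\in\set{S}}\perm(\matr{A}_{\set{S}\setminus i}),
 \label{eq:perm}
\end{align}
where $\matr{A}_{\set{S}\setminus i}$ consists of the indicated columns and $\min^*$ ignores zero values. The same number bounds the free Hamming distance of a convolutional code with weight matrix $\matr{A}$.

Much has since been learned about the distance. Butler and Siegel~\cite{BS} refined the bound and extended it to punctured codes. Kasai~\cite{Kasai}, using a theorem of Draisma, Kahle, and Wiersig~\cite{DKW}, showed that $(J+1)!$ is attained when the exponents are generic. Larger proto-graphs allow larger distances~\cite{MSC}, and specially built ones give linear distance~\cite{PK}.

The distance matters because of what it says about decoding errors, and by itself it describes only channels with very little noise. Unstructured regular LDPC codes approach capacity under maximum-likelihood decoding as their degrees grow~\cite{Gallager,MB}, and spatially coupled ones do so under iterative decoding~\cite{KRU}. These proofs do not apply to cyclic lifts of a fixed proto-graph, which have bounded girth and are described by only $O(\log r)$ bits. The proofs of capacity by symmetry~\cite{KKMPSU,PR} need far more automorphisms than a QC code has. One can always take a long, good code as the proto-graph, but this says nothing about a prescribed one. For time-invariant LDPC convolutional codes with large random exponents, Achlioptas, Hassani, Liu, and Urbanke~\cite{AHLU} observed threshold saturation in simulations. We know of no earlier proof that these codes, or their QC counterparts, approach capacity under any decoder.

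This paper gives such a proof and determines the error probability. Call a lift generic if its exponents satisfy no linear relation with small integer coefficients. Theorem~\ref{th:main} says that \emph{every} generic lift of \emph{every} regular proto-graph of large degree has bit error probability at most $e^{-\xi d}$, where $d$ is its minimum Hamming distance. The required degree and the constant $\xi>0$ depend only on the gap to capacity. Nothing is assumed about the size, girth, or expansion of the proto-graph. Theorem~\ref{th:sharp} gives the exact exponent when the weight matrix has few rows or no zero entries. In particular, a generic array of circulant permutation matrices has bit error probability $Z^{(1+o(1))(J+1)!}$ at all rates below capacity.

The main idea is that a generic lift looks locally like a lattice with one dimension for each edge of the proto-graph. Deleting an edge splits the lattice into independent layers. Putting the edge back adds the uncertainty of one layer to the syndrome of the next, and this raises the entropy of the syndrome by a definite amount, as in the binary entropy-power inequality of Shamai and Wyner~\cite{SW}. Adding the edges one at a time drives the equivocation close to zero. To pass from equivocation to error probability we use containers in the style of Sapozhenko~\cite{Sap} and a concentration argument in the spirit of Tillich and Z\'emor~\cite{TZ}.

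Two limitations should be kept in mind. All results concern optimal decoding. Moreover, genericity requires $r$ to be at least exponential in the number of edges of the proto-graph, so the results describe the regime of large circulants, where~\eqref{eq:perm} is most restrictive.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:main} states the two main theorems. Section~\ref{sec:special} applies them to constant and to irregular weight matrices. Section~\ref{sec:edge} bounds the equivocation, and Section~\ref{sec:low} deduces the main theorems. Section~\ref{sec:concl} lists open questions. The longer proofs are in the appendices.

\section{Definitions}
\label{sec:def}

We write $[L]\defeq\{0,\ldots,L-1\}$. Entropies and $\log$ are to base $2$, and $h_2$ is the binary entropy function. All codes are binary.

\subsection{QC Codes and Convolutional Codes}

A weight matrix $\matr{A}$ is a $J\times I$ matrix of non-negative integers. Its proto-graph has $A_{j,i}$ parallel edges between row $j$ and column $i$. The edge set is $\cE$, and the ends of $e\in\cE$ are $j(e)$ and $i(e)$. The matrix is \emph{regular} if all column sums are equal and all row sums are equal.

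Let $\Gamma$ be an abelian group and choose exponents $a_e\in\Gamma$ for $e\in\cE$. The resulting \emph{lift} has bits $[I]\times\Gamma$ and checks $[J]\times\Gamma$. For each $e$ and $g$, the bit $(i(e),g)$ takes part in the check $(j(e),g+a_e)$. For a finite set $U$ of bits, $\cC(U)$ is the space of words that are supported in $U$ and satisfy all checks. Codewords always have finite support, and $d$ is the least weight of a nonzero codeword. We use three groups.
\begin{itemize}
\item The group $\Z/r\Z$ gives a QC code of length $n=Ir$, rate at least $1-J/I$, and minimum Hamming distance $d$.
\item The group $\Z$ gives a time-invariant convolutional code of free Hamming distance $d$. We transmit with the terminated code $\cC([I]\times[T])$ of length $n=IT$, where $T$ is large enough for this code to have distance $d$. Its rate is at least $1-J/I-O(1/T)$.
\item The group $\Z^{\cE}$, with $a_e$ the unit vector $\hat e$, gives the \emph{universal lift}. It covers every other lift through the map $\pi(g)\defeq\sum_eg_ea_e$.
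\end{itemize}

\begin{definition}
A lift is \emph{$\ell$-generic} if $\pi(g)\neq0$ for every nonzero $g\in\Z^{\cE}$ with $\max_e|g_e|\leq\ell$.
\end{definition}

\begin{example}
\label{ex:generic}
The exponents $1,(\ell+1),\ldots,(\ell+1)^{|\cE|-1}$ are $\ell$-generic in $\Z$, and in $\Z/r\Z$ for every $r\geq(\ell+1)^{|\cE|}$. If the exponents are independent and uniform in $[r]$, a given relation holds modulo $r$ with probability at most $\ell/r$. The lift is then $\ell$-generic except with probability at most $\ell(2\ell+1)^{|\cE|}/r$.
\end{example}

Two bits are \emph{adjacent} if they share a check. A codeword is \emph{connected} if its support is connected. Each connected component of a codeword is again a codeword.

\begin{lemma}
\label{lem:lift}
Consider an $\ell$-generic lift with $\ell\geq2$.
\begin{enumerate}
\item[a)] If all column sums are at least $\Delta$, then each bit in the support of a codeword is adjacent to at least $\Delta$ other bits of the support. In particular, $d>\Delta$.
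\item[b)] Every connected codeword of weight $L\leq\ell$ through a bit $p$ is the image of a connected codeword of weight $L$ of the universal lift through a prescribed preimage of $p$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A simple cycle of the Tanner graph through $k$ bits uses at most $k$ edges of each type $e$. Its vector of signed edge counts lies in the kernel of $\pi$, so it is zero if $k\leq\ell$. For $k=2$ this is impossible, because every node has at most one edge of each type. Hence two bits share at most one check, which gives a). In b), the subgraph formed by the support and its checks is connected, and all its cycles have zero signed counts. It therefore lifts isomorphically.
\end{IEEEproof}

Our results cover the following class of weight matrices.

\begin{definition}
Let $0<\theta\leq1$. A weight matrix is \emph{$(\Delta,\theta)$-balanced} if its row and column sums are at most $\Delta^2$ and, after some edges are deleted, every column sum equals $\Delta$ and every row sum is at most $\Delta/\theta$.
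\end{definition}

A regular matrix with column sums $\Delta\geq I/J\geq1$ is $(\Delta,J/I)$-balanced. In that case $1-\theta$ is the design rate.

\subsection{Channels}

Let $W$ be a binary memoryless symmetric (BMS) channel. Equivalently, $W$ is a binary symmetric channel whose crossover probability $P\in[0,1/2]$ is drawn afresh at each use and is known to the receiver~\cite[Chapter~4]{RU}. Its capacity and Bhattacharyya parameter are
\begin{align*}
 C(W)=1-\Ex\,h_2(P),\qquad Z(W)=2\,\Ex\sqrt{P(1-P)}.
\end{align*}
A uniformly random codeword is sent. We write $\PB$ for the block error probability of maximum-likelihood decoding. We write $\Pb$ for the largest error probability of a single bit under bitwise maximum a posteriori decoding.

The \emph{equivocation} $\Phi(U)$ is the conditional entropy of a uniform codeword of $\cC(U)$ given the channel output. By symmetry, all cosets of $\cC(U)$ have the same equivocation. Hence $\Phi(U)$ is also the entropy of a uniformly random word on $U$ given its syndrome and its channel output.

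\subsection{Entropy Rates}

Let $X$ and $Y$ be jointly stationary random fields on $\Z^m$, where $X$ takes finitely many values. The conditional entropy rate satisfies
\begin{align}
 \Hr(X\mid Y)\defeq\lim_{L\to\infty}L^{-m}H\big(X([L]^m)\bigm|Y\big)
 =H\big(X(0)\bigm|(X(g))_{g\prec0},\,Y\big),
 \label{eq:past}
\end{align}
where $\prec$ is the lexicographic order for any ordering of the coordinates. We call $(X(g))_{g\prec0}$ the \emph{past} of $X$. Further conditioning does not increase the rate, and the chain rule
\begin{align*}
 \Hr(X,X'\mid Y)=\Hr(X\mid Y)+\Hr(X'\mid X,Y)
\end{align*}
holds. These facts are standard~\cite{Conze,WZ}.

\section{Error Probability Bounds}
\label{sec:main}

The first theorem applies to all balanced weight matrices, and thus to all regular ones of large degree. Its constants do not depend on $J$, $I$, or the length.

\begin{theorem}
\label{th:main}
For every $\eps>0$ there are $\Delta_0$ and $\xi>0$ with the following property. Let $\matr{A}$ be $(\Delta,\theta)$-balanced with $\Delta\geq\Delta_0$. Consider a QC or convolutional code given by a $\Delta^8$-generic lift of $\matr{A}$. Then, on every BMS channel with $C(W)\geq1-\theta+\eps$,
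\begin{align*}
 \Pb\leq e^{-\xi d}\leq e^{-\xi\Delta}
 \qquad\text{and}\qquad
 \PB\leq n\,e^{-\xi d}.
\end{align*}
\end{theorem}

A single codeword of weight $d$ already causes errors with probability about $Z(W)^d$. The second theorem shows, for two large classes of matrices, that all the other codewords together do not change this exponent.

\begin{theorem}
\label{th:sharp}
Fix $\eps,\delta>0$ and a BMS channel $W$ with $0<Z\defeq Z(W)<1$. There is a $\Delta_1$ with the following property. Let $\matr{A}$ be regular, with column sums $\Delta\geq\Delta_1$ and with $0<1-J/I\leq C(W)-\eps$. Suppose that $\matr{A}$ has no zero entry or that $J\leq\Delta^{1/4}$. Then every QC or convolutional code given by a $\Delta^8D(\matr{A})$-generic lift satisfies
\begin{align*}
 Z^{(1+\delta)d}\leq\Pb\leq Z^{(1-\delta)d}.
\end{align*}
In the QC case, moreover,
\begin{align*}
 1-\exp\big(-rZ^{(1+\delta)d}\big)\leq\PB\leq rZ^{(1-\delta)d}.
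\end{align*}
\end{theorem}

Both theorems are proved in Section~\ref{sec:low}. By Example~\ref{ex:generic}, for a fixed weight matrix they apply to all but a fraction $O(1/r)$ of the exponent choices.

\section{Constant and Irregular Weight Matrices}
\label{sec:special}

When all entries of $\matr{A}$ equal $w$, the distance of a generic lift can be computed. For $w=1$ the next lemma is Kasai's result~\cite{Kasai}. The proof for general $w$ adapts the induction of~\cite{DKW}.

\begin{lemma}
\label{lem:distance}
Let all entries of $\matr{A}$ equal $w\geq1$, and let $J<I$. Then every $D(\matr{A})$-generic QC or convolutional lift has $d=D(\matr{A})=w^J(J+1)!$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:distance}.
\end{IEEEproof}

\begin{corollary}
\label{cor:constant}
Fix $\eps>0$ and a BMS channel with $0<Z<1$. Consider a sequence of triples $(w,J,I)$ with
\begin{align*}
 2\leq J<I,\qquad wJ\to\infty,\qquad 1-J/I\leq C(W)-\eps.
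\end{align*}
Put $D\defeq w^J(J+1)!$. Lift the $J\times I$ matrix with entries $w$ using the explicit exponents of Example~\ref{ex:generic}, with $\ell=D^9$ and any $r\geq r_0\defeq(\ell+1)^{wJI}$. Then $\Pb=Z^{(1+o(1))D}$, and
\begin{align*}
 \PB\to
 \begin{cases}
  0&\text{if }\limsup\,(\ln r)/D<\ln(1/Z),\\
  1&\text{if }\liminf\,(\ln r)/D>\ln(1/Z).
 \end{cases}
\end{align*}
Moreover, $\ln r_0=o(D)$. Hence the codes with $r=r_0$ achieve capacity under block decoding.
\end{corollary}

\begin{IEEEproof}
Here $\Delta=wJ\leq D$, so Theorem~\ref{th:sharp} and Lemma~\ref{lem:distance} apply. Since $I\leq J/\eps$ and $D\geq w^2(J+1)!$, we have $wJI=O(\sqrt D)$. Thus $\ln r_0=O(\sqrt D\ln D)$.
\end{IEEEproof}

\begin{example}
The binary symmetric channel with crossover probability $0.1$ has capacity about $0.531$ and $Z=0.6$. Rate $1/2$ lies well above its cutoff rate, which is about $0.322$. Generic $J\times2J$ arrays of circulant permutation matrices have $\Pb=0.6^{(1+o(1))(J+1)!}$ on this channel. Generic $2\times4$ arrays of weight-$w$ circulants have $\Pb=0.6^{(6+o(1))w^2}$.
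\end{example}

For an irregular matrix, the limiting threshold depends only on the positions of the zero entries. Let $N(\set{S})$ be the set of rows that meet the set $\set{S}$ of columns.

\begin{corollary}
\label{cor:irregular}
Let $\matr{A}$ have $J<I$ and no zero column, and put
$\theta\defeq\min_{\set{S}\neq\emptyset}|N(\set{S})|/|\set{S}|$.
\begin{enumerate}
\item[a)] If $C(W)>1-\theta$, then the $w^8$-generic QC lifts of $w\matr{A}$ have $\Pb\leq e^{-\Omega(w)}$ as $w\to\infty$.
\item[b)] If $C(W)<1-\theta$, then every QC lift of every $w\matr{A}$ has $h_2(\Pb)\geq1-\theta-C(W)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Write $\theta=s/t$ with positive integers $s,t$. Apply Hall's theorem to $s$ copies of each column and $t$ copies of each row. This gives a non-negative integer matrix, supported on the nonzero entries of $\matr{A}$, with column sums $s$ and row sums at most $t$. Multiplying it by $\lfloor w/s\rfloor$ shows that $w\matr{A}$ is $(s\lfloor w/s\rfloor,\theta)$-balanced for large $w$. Now a) follows from Theorem~\ref{th:main}.

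For b), reveal all columns outside a minimizing set $\set{S}$. What remains is a coset of a code of rate at least $1-\theta$, and the bitwise Fano inequality gives the claim.
\end{IEEEproof}

\section{The Effect of Adding an Edge on the Equivocation}
\label{sec:edge}

We work on the lattice $\Z^{\cE}$. Let $X_i(g)$ be independent uniform bits and let $Y_i(g)$ be their outputs through a BMS channel. For a set of edges $\cB\subseteq\cE$, define the syndrome field
\begin{align*}
 S_j(g)\defeq\sum_{e\in\cB:\ j(e)=j}X_{i(e)}(g-\hat e)\pmod2,
\end{align*}
and write $S_{\sim j}$ for its rows other than $j$. Put
\begin{align*}
 \rho(\cB)\defeq\Hr(X\mid S,Y),\qquad
 u_i\defeq\Hr(X_i\mid S,Y),\qquad
 v_j\defeq1-\Hr(S_j\mid S_{\sim j},Y).
\end{align*}
Thus $u_i$ is the uncertainty left in column $i$, and $v_j$ is the room left in row $j$. Both depend on $\cB$. The chain rule gives $\rho(\cB)=\Hr(X\mid Y)-\Hr(S\mid Y)$ and $\rho(\cB)\leq\sum_iu_i$.

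Let $\varphi(u)\defeq u/\log(4/u)$, with $\varphi(0)=0$. This function is increasing on $[0,1]$. If a bit has conditional entropy $u$ and optimal prediction error probability $b$, then
\begin{align}
 2b\geq\varphi(u).
 \label{eq:phi}
\end{align}
Indeed, $u\leq h_2(b)\leq2\sqrt b$, and therefore $u\leq b\log(e/b)\leq2b\log(4/u)$.

The following lemma is the source of all our upper bounds. An additional edge never hurts, and it helps whenever it joins an uncertain column to a row with room left.

\begin{lemma}
\label{lem:edge}
For every $\cB\subseteq\cE$ and $e\in\cE\setminus\cB$,
\begin{align*}
 \rho(\cB)-\rho(\cB\cup\{e\})\geq v_{j(e)}\,\varphi(u_{i(e)}).
\end{align*}
\end{lemma}

\begin{IEEEproof}
Put $i=i(e)$ and $j=j(e)$, and make $e$ the most significant coordinate. A superscript $t$ denotes restriction to the layer $g_e=t$, and $\Hr'$ denotes the entropy rate within a layer. The pairs $(X^t,Y^t)$ are independent and identically distributed. Since $e\notin\cB$, the field $S^t$ is a function of $X^t$. Hence $\Hr(S\mid Y)$, $u_i$, and $v_j$ can all be computed in a single layer.

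The syndrome $\tilde S$ of $\cB\cup\{e\}$ equals $S$, except that $\tilde S_j^t=S_j^t+X_i^{t-1}$. Its negative layers are determined by $S^{-1}$ and $(X^t)_{t\leq-2}$. We condition on these fields in~\eqref{eq:past} and drop the independent layers. This gives
\begin{align}
 \Hr(\tilde S\mid Y)
 &\geq\Hr'(\tilde S^0\mid Y^0,S^{-1},Y^{-1})\notag\\
 &=\Hr'(S_{\sim j}^0\mid Y^0)
  +\Hr'(S_j^0+X_i^{-1}\mid S_{\sim j}^0,Y^0,S^{-1},Y^{-1}).
 \label{eq:layers}
\end{align}
Let $\alpha=S_j^0(0)$, and let $\set{F}$ consist of $S_{\sim j}^0$, $Y^0$, and the past of $S_j^0$ in its layer. Let $\beta=X_i^{-1}(0)$, and let $\set{G}$ consist of $S^{-1}$, $Y^{-1}$, and the past of $X_i^{-1}$ in its layer. Then $(\alpha,\set{F})$ and $(\beta,\set{G})$ are independent, $H(\alpha\mid\set{F})=1-v_j$, and $H(\beta\mid\set{G})=u_i$. The last term of~\eqref{eq:layers} is at least $H(\alpha+\beta\mid\set{F},\set{G})$.

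Put $x=\Ex[(-1)^\alpha\mid\set{F}]$ and $y=\Ex[(-1)^\beta\mid\set{G}]$. The function $f(x)=1-h_2((1-x)/2)$ is a power series in $x^2$ with non-negative coefficients and no constant term. Hence $f(xy)\leq f(x)y^2$, and
\begin{align*}
 1-H(\alpha+\beta\mid\set{F},\set{G})=\Ex f(xy)\leq v_j\,\Ex y^2.
\end{align*}
Since $\Hr(S\mid Y)=\Hr'(S^0_{\sim j}\mid Y^0)+1-v_j$, we obtain
\begin{align*}
 \Hr(\tilde S\mid Y)-\Hr(S\mid Y)\geq v_j(1-\Ex y^2)\geq v_j\,\Ex(1-|y|).
\end{align*}
The last expectation is twice the prediction error probability of $\beta$, so~\eqref{eq:phi} completes the proof.
\end{IEEEproof}

To use Lemma~\ref{lem:edge} we need a bound on the number of rows with almost no room. We obtain one by comparing two channels. Let $Y^+$ be the output of $W$ with independent erasures. Let $Y$ arise from $Y^+$ by further independent erasures, so that each symbol is erased in $Y$ but not in $Y^+$ with probability $\nu>0$. A superscript $+$ marks quantities computed with $Y^+$.

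\begin{lemma}
\label{lem:rows}
Suppose that $C(W)\geq\eps$ and $H(X_i(0)\mid Y_i(0))\leq h$. Let $0<\gamma,\tau<1$, and put $\mu\defeq\nu\eps/\log(4/\tau)$. For every $\cB$, the set $\cT\defeq\{j:v_j^+\leq\gamma\mu\}$ satisfies
\begin{align*}
 (1-\gamma)|\cT|\leq\sum_{i\in[I]}\min(h,u_i/\mu)+\tau I.
\end{align*}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:rows}.
\end{IEEEproof}

Roughly speaking, there are at most $h$ full rows for each uncertain column. When $h<\theta$, these rows cannot absorb all the edges of the uncertain columns, so many useful edges remain. This leads to a bound for every shortened code.

\begin{theorem}
\label{th:equiv}
For every $\eps>0$ the following holds for all sufficiently large $\Delta$. Let $\matr{A}$ be $(\Delta,\theta)$-balanced and let $C(W)\geq1-\theta+\eps$. Then every finite set $U$ of bits of every $\ell$-generic lift satisfies
\begin{align*}
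 \Phi(U)\leq\big(e^{-\Delta^{1/8}}+2\Delta^2/\ell\big)\,|U|.
\end{align*}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:equiv}.
\end{IEEEproof}

\section{The Effect of Connected Codewords on the Error Probability}
\label{sec:low}

Throughout this section, $\matr{A}$ is $(\Delta,\theta)$-balanced and $\Delta$ is large.

\subsection{Codewords of Arbitrary Weight}

The connected codewords through a bit lie in a small number of moderately sized sets, which we call containers.

\begin{lemma}
\label{lem:containers}
Fix a bit $p$ of a $2$-generic lift and an integer $L$. There are at most $\exp(48L(\ln\Delta)^2/\Delta)$ sets, each of at most $\Delta^4L$ bits, such that every connected codeword of weight $L$ through $p$ is supported in one of them.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:lift}, the support is a connected graph with minimum degree at least $\Delta$. It has a dominating set of size at most $L(1+\ln(\Delta+1))/(\Delta+1)$~\cite[Theorem~1.2.2]{AS}. After adding $p$, the size is at most $2L\ln\Delta/\Delta$. A dominating set of a connected graph can be joined into a tree by paths of length at most $3$. Hence some walk inside the support starts at $p$, visits the whole dominating set, and has $\lfloor12L\ln\Delta/\Delta\rfloor$ steps, where a step may stay in place.

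Every bit has a closed neighborhood of size at most $\Delta^4$, which bounds the number of choices at each step. As containers we take the closed neighborhoods of all walks from $p$ of this length that visit at most $L$ bits.
\end{IEEEproof}

A \emph{weighted metric} assigns a positive weight $m_p$ to each position, using the crossover probability at that position and independent randomness. The cost of a word is the total weight of the positions where it differs from the hard decisions.

\begin{lemma}
\label{lem:tail}
Under the hypotheses of Theorem~\ref{th:main}, there are $\xi=\xi(\eps)>0$ and a weighted metric with the following property. Let $\vx$ be sent, and fix $p$ and $L$. With probability at least $1-e^{-2\xi L}$, the word $\vx$ has strictly smaller cost than $\vx+\vc$ for every connected codeword $\vc$ of weight $L$ through $p$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:tail}.
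\end{IEEEproof}

\subsection{Codewords of Low Weight}

For the exact exponent we also need to know that codewords with weight near the permanent bound are rare.

\begin{lemma}
\label{lem:count}
Under the hypotheses of Theorem~\ref{th:sharp}, for every $L\leq\Delta D(\matr{A})$ there are at most $\exp(L\Delta^{-1/5})$ connected codewords of weight $L$ through a given bit.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:count}.
\end{IEEEproof}

\subsection{Proofs of the Main Theorems}

Since $\Pb$ and $\PB$ refer to optimal decoders, any decoder gives an upper bound. Fix $L_0\geq0$. For a connected codeword $\vc$, we compare $\vx$ and $\vx+\vc$ on the support of $\vc$. We use the likelihood if $\vc$ has weight at most $L_0$, and the metric of Lemma~\ref{lem:tail} otherwise. Call a codeword $\vx$ \emph{safe at $p$} if it strictly wins this comparison for every connected codeword $\vc$ through $p$.

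Two codewords that are safe at $p$ agree at $p$. Otherwise each would beat the other on the component of their difference that contains $p$. The bit decoder outputs this common value, and the block decoder outputs a codeword that is safe everywhere, whenever such codewords exist. Let $q$ be the maximum over $p$ of the probability that the transmitted word is not safe at $p$. Then
\begin{align}
 \Pb\leq q,\qquad\PB\leq nq.
 \label{eq:safe}
\end{align}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Take $L_0=0$. Lemma~\ref{lem:tail} gives $q\leq\sum_{L\geq d}e^{-2\xi L}$. This is at most $e^{-\xi d}$ because $d>\Delta$ is large.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:sharp}]
The hypotheses give $J/I\geq\eps$, so $\matr{A}$ is $(\Delta,J/I)$-balanced for large $\Delta$. Take $L_0=\Delta D(\matr{A})$, which is at least $\Delta d$ by~\eqref{eq:perm}. The Bhattacharyya bound and Lemmas~\ref{lem:tail} and~\ref{lem:count} give
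\begin{align*}
 q\leq\sum_{L\geq d}\big(e^{\Delta^{-1/5}}Z\big)^L+e^{-\xi\Delta d}
 \leq Z^{(1-\delta/2)d}.
\end{align*}
In both cases of the theorem $J\leq\Delta$, so $I\leq d/\eps$. The upper bounds now follow from~\eqref{eq:safe}.

For the lower bounds, let $\vc$ have weight $d$, and reveal the transmitted word up to addition of $\vc$. Deciding a bit of $\vc$ then amounts to decoding a repetition code of length $d$. By Chernoff's theorem this fails with probability $P_{\mathrm{rep}}=Z^{(1+o(1))d}$, so $\Pb\geq P_{\mathrm{rep}}$.

In a QC code, at most $d^2$ shifts of $\vc$ meet a given one. We can therefore choose at least $r/d^2$ shifts with disjoint supports. Revealing the transmitted word up to their span leaves that many independent repetition codes. Hence $\PB\geq1-\exp(-rP_{\mathrm{rep}}/d^2)$.
\end{IEEEproof}

\section{Conclusions}
\label{sec:concl}

Generic cyclic lifts of regular proto-graphs approach capacity on every BMS channel as the degree grows. At all rates below capacity, their error probability is governed by the minimum Hamming distance. For constant weight matrices the permanent bound thus gives the exact exponent of the error floor, and also the exponent of the largest length at which block decoding is reliable.

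We have not shown that random exponents suffice when $r$ is only polynomial in the size of the proto-graph. It also remains open whether iterative decoding of the terminated convolutional codes approaches capacity, as the experiments in~\cite{AHLU} suggest.

\appendices

\section{Proof of Lemma~\ref{lem:distance}}
\label{app:distance}

We first prove an auxiliary statement. \emph{Let $V$ be a linear subspace of a coordinate space over an infinite field. If every nonzero linear form vanishing on $V$ has at least $t$ terms, then so does every nonzero polynomial vanishing on $V$.}

Take a nonzero polynomial with fewer than $t$ terms. Choose a variable whose exponent is not the same in all terms, keep the terms where it is smallest, and repeat. After choosing $k\leq t-2$ variables $x_1,\ldots,x_k$, one term is left. Its exponent vector in these variables is lexicographically smaller than that of every other term.

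Any $t-1$ variables are linearly independent on $V$. So $x_1,\ldots,x_k$ extend to coordinates on $V$, and no other variable lies in their span on $V$. Restricting a monomial to $V$ therefore preserves its lexicographically smallest exponent vector in $x_1,\ldots,x_k$. The distinguished term cannot cancel, which proves the statement.

By~\eqref{eq:perm} and Lemma~\ref{lem:lift}, it remains to bound the weight of codewords in the universal lift from below. After a shift, these are the polynomial vectors $\vc$ with $\matr{H}\vc=0$, where each entry of $\matr{H}$ is a sum of $w$ variables and all variables are distinct. All square minors of $\matr{H}$ are nonzero, so a nonzero $\vc$ has at least $J+1$ nonzero entries. We show by induction on $J$ that each nonzero entry $c_i$ has at least $w^JJ!$ terms. The case $J=0$ is trivial.

Let $\matr{H}'$ consist of the first $J-1$ rows. Let the last row have entries $f_k(x)$, where $x$ denotes its variables. Work over the algebraic closure of the field generated by the other variables. Let $V$ be the space of all $x$ for which $(f_k(x))_{k\neq i}=\bm{y}\matr{H}'_{[I]\setminus i}$ for some row vector $\bm{y}$. For such $x$ and $\bm{y}$,
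\begin{align*}
 \big(f_i(x)-\bm{y}\matr{H}'_{\{i\}}\big)\,c_i(x)=0.
\end{align*}
The variables of $f_i$ can be varied freely while $\bm{y}$ stays fixed, so $c_i$ vanishes on $V$.

The linear forms vanishing on $V$ are the forms $\sum_{k\neq i}b_kf_k$ with $\matr{H}'_{[I]\setminus i}\bm{b}=0$. A nonzero such $\bm{b}$ has at least $J$ nonzero entries, so each nonzero form has at least $wJ$ terms. Hence at least $wJ$ monomials in $x$ occur in $c_i$. The coefficient of each is a nonzero entry of a codeword of $\matr{H}'$, and has at least $w^{J-1}(J-1)!$ terms. This completes the induction.

\section{Proof of Lemma~\ref{lem:rows}}
\label{app:rows}

Let $\set{K}\defeq\{i:u_i\leq\mu h\}$, and let $F$ consist of the rows of $S$ outside $\cT$. Put
\begin{align*}
 G\defeq\Hr(X_{\set{K}}\mid F,Y),\qquad
 G^+\defeq\Hr(X_{\set{K}}\mid F,Y^+).
\end{align*}
We first show that
\begin{align}
 G^+\leq(1-\mu)G+\mu\tau I.
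 \label{eq:contract}
\end{align}
By~\eqref{eq:past}, $G=\sum_{i\in\set{K}}G_i$ with $G_i=H(X_i(0)\mid\set{F}_i,Y_i(0))$. Here $\set{F}_i$ consists of $F$, the past of $X_{\set{K}}$, the bits $X_{i'}(0)$ with $i'\in\set{K}$ and $i'<i$, and all of $Y$ except $Y_i(0)$. Since $Y$ is a degraded version of $Y^+$,
\begin{align*}
 G^+\leq\sum_{i\in\set{K}}H(X_i(0)\mid\set{F}_i,Y_i^+(0)).
\end{align*}
The $i$-th term is smaller than $G_i$ by $\nu$ times the information that one use of $W$ gives about $X_i(0)$, conditional on $\set{F}_i$. Mutual information is concave in the input distribution. So an input with probabilities $(b,1-b)$, $b\leq1/2$, gives information at least $2bC(W)$. By~\eqref{eq:phi} and $H(X_i(0)\mid\set{F}_i)\geq G_i$, the decrease is at least $\nu\eps\varphi(G_i)$. Finally,
\begin{align}
 \varphi(u)\geq\frac{u-\tau}{\log(4/\tau)}\qquad(0\leq u\leq1),
 \label{eq:linear}
\end{align}
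so the decrease is at least $\mu(G_i-\tau)$. This proves~\eqref{eq:contract}.

Now put $x\defeq|\cT|-\Hr(S_{\cT}\mid X_{\set{K}},F,Y)$. Since $S$ is a function of $X$,
\begin{align}
 x\geq|\cT|-h\,(I-|\set{K}|).
 \label{eq:x}
\end{align}
Applying the chain rule in two ways gives
\begin{align*}
 G=\Hr(X_{\set{K}}\mid S,Y)+\Hr(S_{\cT}\mid F,Y)-\Hr(S_{\cT}\mid X_{\set{K}},F,Y)
 \leq\sum_{i\in\set{K}}u_i+x.
\end{align*}
The same identity holds with $Y^+$. There the first rate is non-negative, the second is at least $\sum_{j\in\cT}(1-v_j^+)\geq(1-\gamma\mu)|\cT|$, and the third is at most $|\cT|-x$. Thus $G^+\geq x-\gamma\mu|\cT|$.

Substituting both estimates in~\eqref{eq:contract} yields
\begin{align*}
 \mu x\leq\sum_{i\in\set{K}}u_i+\gamma\mu|\cT|+\mu\tau I.
\end{align*}
Together with~\eqref{eq:x}, this is the claim.

\section{Proof of Theorem~\ref{th:equiv}}
\label{app:equiv}

The hypotheses imply $C(W)\geq\eps$ and $\eps\leq\theta\leq1$.

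\subsection{The Entropy Rate of the Universal Lift}

We first show that
\begin{align}
 \rho(\cE)\leq I\,e^{-\Delta^{1/8}}.
 \label{eq:rate}
\end{align}
Let $\cE'\subseteq\cE$ have column sums $\Delta$ and row sums at most $\Delta/\theta$. Put
\begin{align*}
 K=\lfloor\Delta^{1/7}\rfloor,\quad
 \nu=\frac{\eps}{2K},\quad
 \gamma=\frac{\eps}{16},\quad
 \tau=8^{-K},\quad
 \Lambda=\log\frac4\tau,\quad
 \mu=\frac{\nu\eps}{\Lambda},\quad
 h=\theta-\frac\eps2.
\end{align*}
For $0\leq k\leq K$, let channel $k$ be $W$ followed by an erasure with probability $(K-k)\nu$. Channel $K$ is $W$ itself, and each channel leaves entropy at most $h$ in a uniform bit. A subscript $k$ marks quantities computed for channel $k$. For $\cB\subseteq\cE'$, define
\begin{align*}
 \omega_{k,i}=\min(h,u_{k,i}/\mu),\qquad
 \Omega_k=\sum_i\omega_{k,i},\qquad
 \Psi(\cB)=\sum_{k=1}^K(1+\gamma)^k\rho_k(\cB).
\end{align*}
Note that $\rho_k(\cB)\leq\Omega_k\leq I$. Let $R(\cB)\defeq\sum_i\max(0,\deg_{\cB}(i)-2\gamma\Delta)$.

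Fix $k\geq1$ and put $\cT_k=\{j:v_{k,j}\leq\gamma\mu\}$. Give each edge $e$ the weight $\omega_{k,i(e)}$. The edges of $\cE'\setminus\cB$ have total weight at least $(1-2\gamma)\Delta\Omega_k-R(\cB)$. By Lemma~\ref{lem:rows} and $h/\theta\leq1-8\gamma$, those ending in $\cT_k$ have total weight at most
\begin{align*}
 \frac{h\Delta}{\theta}\,|\cT_k|\leq(1-7\gamma)\Delta\,(\Omega_{k-1}+\tau I).
\end{align*}
By Lemma~\ref{lem:edge} and~\eqref{eq:linear}, adding any one of the other edges lowers $\rho_k$ by at least $(\gamma\mu^2/\Lambda)(\omega_{k,i(e)}-\tau/\mu)$. No edge raises $\rho_k$. Therefore
\begin{align*}
 \sum_{e\in\cE'\setminus\cB}\big(\rho_k(\cB)-\rho_k(\cB\cup\{e\})\big)
 \geq\frac{\gamma\mu^2\Delta}{\Lambda}
 \Big((1-2\gamma)\Omega_k-(1-7\gamma)\Omega_{k-1}
 -\frac{R(\cB)}{\Delta}-\frac{2\tau I}{\mu}\Big).
\end{align*}
We multiply by $(1+\gamma)^k$ and sum over $k$. Since $(1+\gamma)(1-7\gamma)\leq1-6\gamma$ and $\Omega_0\leq I$,
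\begin{align}
 \sum_{e\in\cE'\setminus\cB}\big(\Psi(\cB)-\Psi(\cB\cup\{e\})\big)
 \geq\frac{\gamma\mu^2\Delta}{\Lambda}
 \Big(4\gamma\Psi(\cB)-I
 -2^{K+1}\Big[\frac{R(\cB)}{\Delta}+\frac{2\tau I}{\mu}\Big]\Big).
 \label{eq:drift}
\end{align}

Let $\cB_t$ contain each edge of $\cE'$ independently with probability $t\in[0,\gamma]$, and put $\psi(t)=\Ex\Psi(\cB_t)$. The expectation of the left-hand side of~\eqref{eq:drift} equals $-(1-t)\psi'(t)$, and it is non-negative. The Chernoff bound gives $\Ex R(\cB_t)\leq I\Delta e^{-\gamma\Delta/3}$. For large $\Delta$, the term with the factor $2^{K+1}$ thus has expectation at most $I$. Hence
\begin{align*}
 -\psi'(t)\geq\frac{\gamma\mu^2\Delta}{\Lambda}\big(4\gamma\psi(t)-2I\big).
\end{align*}
We have $\psi(0)\leq2^{K+1}I$, and $\mu^2\Delta/\Lambda$ is at least a positive constant, depending on $\eps$, times $K^2$. Integrating gives
\begin{align*}
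 \psi(\gamma)\leq\frac{I}{2\gamma}+2^{K+1}I\exp\big(-4\gamma^3\mu^2\Delta/\Lambda\big)\leq\frac I\gamma.
\end{align*}
By Lemma~\ref{lem:edge}, $\rho_K(\cE)\leq\Ex\rho_K(\cB_\gamma)\leq(1+\gamma)^{-K}I/\gamma$. This implies~\eqref{eq:rate} for large $\Delta$.

\subsection{Finite Sets in the Universal Lift}

Let $U$ have $n_i$ bits in column $i$. Order the columns so that $n_0\geq\cdots\geq n_{I-1}$, and set $n_I=0$. With $\cB=\cE$, put $q_i=\Hr(X_i\mid S,Y,X_{>i})$.

Conditioning on the columns after $k$ amounts to deleting them. The remaining matrix is again balanced, and the coordinates of the deleted edges only index independent copies of its universal lift. So~\eqref{eq:rate} and the chain rule give
\begin{align*}
 \sum_{i\leq k}q_i=\Hr(X_{\leq k}\mid S,Y,X_{>k})\leq(k+1)e^{-\Delta^{1/8}}.
\end{align*}
We have $\Phi(U)=H(X_U\mid S,Y,X_{U^c})$. Reveal the bits of $U$ by decreasing column, and lexicographically within each column. A bit in column $i$ is then conditioned on all later columns and on its own past, so it contributes at most $q_i$. Summation by parts yields
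\begin{align}
 \Phi(U)\leq\sum_in_iq_i=\sum_k(n_k-n_{k+1})\sum_{i\leq k}q_i\leq e^{-\Delta^{1/8}}|U|.
 \label{eq:finite}
\end{align}

\subsection{Finite Sets in a Generic Lift}

The map $\pi$ is injective on $[\ell+1]^{\cE}$. Put $Q=\pi([\ell]^{\cE})$. Give the elements of $\Gamma$ independent uniform labels in $[0,1]$, and let the \emph{center} of $g$ be the element of $g-Q$ with the smallest label. The sets $g-Q$ and $g+a_e-Q$ have a symmetric difference of size at most $2|Q|/\ell$. Hence $g$ and $g+a_e$ have different centers with probability at most $2/\ell$.

Call a bit \emph{cut} if its center differs from the center of one of its checks. Fix labels for which at most $2\Delta^2|U|/\ell$ bits of $U$ are cut, and partition $U$ into pieces $U_b$ according to the center $b$.

The cut bits and the syndrome of a word on $U$ determine the syndrome of its restriction to each piece. Indeed, at a check with center $b$, every contribution from outside $U_b$ comes from a cut bit. The pieces carry independent bits and outputs, so
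\begin{align*}
 \Phi(U)\leq\frac{2\Delta^2}{\ell}|U|+\sum_b\Phi(U_b).
\end{align*}
The bits and checks of $U_b$ lie over $b+\pi([\ell+1]^{\cE})$. Thus $\cC(U_b)$ is isomorphic to the code on a set of the same size in the universal lift. Applying~\eqref{eq:finite} to each piece proves the theorem.

\section{Proof of Lemma~\ref{lem:tail}}
\label{app:tail}

Put $\sigma=\eps/8$, and choose $0<\kappa\leq\sigma\eps/4$ with $h_2(\kappa)\leq\sigma$. At each position the receiver forgets $P$ if $P>1/2-\sigma$. It also forgets $P$ on an independent event of probability $\sigma$. It always keeps the hard decision, and it merges all forgotten cases into one class.

Let $P'$ be the crossover probability given what is kept. Since $\Ex(1-2P)\geq C(W)\geq\eps$, the forgotten class has $P'\leq1/2-\sigma\eps/2$. Thus $P'\leq1/2-2\kappa$ in all cases. Since $1-h_2(P)\leq1-2P$, forgetting costs at most $3\sigma$ in capacity.

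Let $W''$ be the BMS channel with crossover probability $P''=P'+\kappa$. From $h_2(P'')\leq h_2(P')+h_2(\kappa)$ we get $C(W'')\geq C(W)-\eps/2$. Theorem~\ref{th:equiv}, applied with $\eps/2$ and $\ell=\Delta^8$, shows that the equivocation on $W''$ satisfies
\begin{align}
 \Phi''(U)\leq\Delta^{-5}|U|\qquad\text{for all finite }U.
 \label{eq:small}
\end{align}
We use the weights
\begin{align*}
 m_p\defeq\log\frac{1-P''_p}{P''_p}\in[\kappa,m],\qquad m\defeq\log(1/\kappa).
\end{align*}

Let $\lambda_p=m_p$ if the hard decision at $p$ is correct, and $\lambda_p=-m_p$ otherwise. The cost of $\vx+\vc$ exceeds that of $\vx$ by $\langle\vc,\lambda\rangle$, the sum of $\lambda_p$ over the support of $\vc$.

Obtain $\lambda''$ from $\lambda$ by negating each positive entry independently with probability $\kappa/(1-P'_p)\geq\kappa$. Then $\lambda''$ is distributed as the log-likelihood ratios of $W''$ under the all-zero input. Checking the two signs of $\lambda_p$ separately gives
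\begin{align}
 \Ex[\lambda''_p\mid\lambda]\leq(1-\kappa)\lambda_p-\kappa m_p\leq(1-\kappa)\lambda_p-\kappa^2.
 \label{eq:sprinkle}
\end{align}

Fix a container $U$ from Lemma~\ref{lem:containers} that supports a codeword of weight $L$. Let $M(\lambda)$ be the minimum of $\langle\vc,\lambda\rangle$ over the codewords of weight $L$ in $\cC(U)$. By~\eqref{eq:small},
\begin{align*}
 -\Ex M(\lambda'')\leq\Ex\log\sum_{\vc\in\cC(U)}2^{-\langle\vc,\lambda''\rangle}=\Phi''(U)\leq L/\Delta.
\end{align*}
Applying~\eqref{eq:sprinkle} to a codeword that attains $M(\lambda)$ gives
\begin{align*}
 \Ex M(\lambda'')\leq(1-\kappa)\Ex M(\lambda)-\kappa^2L.
\end{align*}
For large $\Delta$, these two inequalities imply $\Ex M(\lambda)\geq\kappa^2L/2$.

We now use convex concentration~\cite[Theorem~6.10]{BLM}: a convex function of independent $[0,1]$-valued variables that is $1$-Lipschitz in the Euclidean norm exceeds its mean by $t$ with probability at most $e^{-t^2/2}$. The function $-M$ is convex and $\sqrt L$-Lipschitz, and the $\lambda_p$ are independent and lie in $[-m,m]$. Therefore
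\begin{align*}
 \Pr\big(M(\lambda)\leq0\big)\leq\exp\Big(-\frac{\kappa^4L}{32m^2}\Big).
\end{align*}
Set $\xi=\kappa^4/(96m^2)$. For large $\Delta$ there are at most $e^{\xi L}$ containers, and a union bound completes the proof.

\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}

By Lemma~\ref{lem:lift}, we may work in the universal lift and assume $L>\Delta$. Recall that $J<I\leq J/\eps$. Regularity and Hall's theorem give a matching that covers all rows, so $D(\matr{A})$ is finite. Each permanent in~\eqref{eq:perm} is at most $\Delta^J$. Every container therefore has at most $\Delta^5(J+1)\Delta^J\leq\Delta^{7J}$ bits. We will prove that
\begin{align}
 \dim\cC(U)\leq\Delta^{-1/4}|U|\qquad\text{whenever }|U|\leq\Delta^{7J}.
 \label{eq:dim}
\end{align}

\subsection{Deduction of the Lemma}

By Edmonds' theorem~\cite{Edmonds}, a matroid on $U$ has $M$ disjoint bases if $|U'|\geq M(\operatorname{rk}U-\operatorname{rk}(U\setminus U'))$ for all $U'\subseteq U$. For the matroid whose bases are the information sets of $\cC(U)$, this rank difference is $\dim\cC(U')$. So~\eqref{eq:dim} gives $M=\lfloor\Delta^{1/4}\rfloor$ disjoint information sets in each container.

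A codeword of weight $L$ has at most $L/M$ ones on one of these sets, and its restriction to that set determines it. A container thus supports at most $M(e\Delta^4M)^{L/M}$ codewords of weight $L$. Multiplying by the number of containers gives at most $\exp(L\Delta^{-1/5})$ for large $\Delta$.

\subsection{Two Tools}

First, deleting an edge $e$ from the proto-graph does not decrease $\dim\cC(U)$. Indeed, the lowest nonzero layer of a codeword in direction $e$ satisfies the checks of the proto-graph without $e$. Filtering the code by this lowest layer gives the claim.

Second, consider $N$ integer vectors, with repetitions allowed. For each prefix, fix a most frequent value of the next coordinate among the vectors with that prefix. Call a vector \emph{exceptional at $t$} if its $t$-th coordinate differs from the value fixed for its first $t-1$ coordinates. Each exception at least halves the number of vectors that share the prefix. So every vector has at most $\log N$ exceptions.

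\subsection{Proof of~\eqref{eq:dim} When $J\leq\Delta^{1/4}$}

Let column $i$ have edges $e_1,\ldots,e_\Delta$. Apply the second tool to these coordinates of all bits in $U$. For some $t$, at most $|U|\log|U|/\Delta$ bits are exceptional at $t$. Delete $e_1,\ldots,e_{t-1}$.

Consider a codeword of the resulting code that vanishes on the bits exceptional at $t$. We claim that it vanishes on column $i$. If its support contained $(i,g)$, then the check reached through $e_t$ would contain another support bit. That bit would lie at $g+\hat e_t-\hat e'$ for some $e'\notin\{e_1,\ldots,e_t\}$. The two bits have the same first $t-1$ coordinates and different $t$-th coordinates. So one of them is exceptional at $t$, a contradiction.

Hence removing column $i$ from $U$ lowers the dimension of the original code by at most $|U|\log|U|/\Delta$. Removing all columns in turn gives
\begin{align*}
 \frac{\dim\cC(U)}{|U|}\leq\frac{I\log|U|}{\Delta}\leq\frac{7J^2\log\Delta}{\eps\Delta}\leq\Delta^{-1/4}.
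\end{align*}

\subsection{Proof of~\eqref{eq:dim} When $J>\Delta^{1/4}$}

Now $\matr{A}$ has no zero entry. By the first tool we may keep exactly one edge in each entry. Let $k_m(U)$ be the dimension of the code on $U$ defined by the first $m$ rows. A nonzero word of this code uses more than $m$ columns, since all square minors of the polynomial parity-check matrix are nonzero. Put
\begin{align*}
 \Lambda=\lceil(\log\Delta)^2\rceil,\qquad s=1-\Lambda^{-4},\qquad\zeta=2^{-1/(2\Lambda^3)}.
\end{align*}

Let $J/2\leq m<J$. Slice $U$ according to the vector $\alpha\in\Z^I$ of the coordinates that belong to the next row. The code of the first $m$ rows is the direct sum of its parts on the slices $U_\alpha$. Put $n_\alpha=k_m(U_\alpha)$ and $N=\sum_\alpha n_\alpha$. We claim that
\begin{align}
 k_{m+1}(U)^s\leq\zeta\sum_\alpha n_\alpha^s.
 \label{eq:slices}
\end{align}
We may assume $N>0$.

Suppose first that the slices with $n_\alpha\leq2^{-\Lambda}N$ contribute at least $N/2$. Then
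\begin{align*}
 \sum_\alpha(n_\alpha/N)^s\geq\tfrac12\big(1+2^{\Lambda^{-3}}\big)\geq\zeta^{-1},
\end{align*}
and~\eqref{eq:slices} follows from $k_{m+1}(U)\leq N$.

Otherwise, one of the classes $\set{X}=\{\alpha:2^{-t}<n_\alpha/N\leq2^{1-t}\}$ with $1\leq t\leq\Lambda$ contributes at least $N/(2\Lambda)$. It has $|\set{X}|\leq2^\Lambda$. Let $\hat\imath$ be the $i$-th unit vector in $\Z^I$. Through the new row, column $i$ of slice $\alpha$ shares checks only with the slices $\alpha+\hat\imath-\hat\imath'$. Call those with $i'\neq i$ that lie in $\set{X}$ the \emph{$i$-neighbors} of $\alpha$.

Apply the second tool to $\set{X}$. At the first coordinate where two neighbors differ, one of them is exceptional. Given that slice and that coordinate, there are at most $2I$ choices for the other. So there are at most $2I\Lambda|\set{X}|$ neighboring pairs. At least half of the slices in $\set{X}$ therefore have at most $8I\Lambda$ neighbors. Call them \emph{good}. They contribute at least $N/(8\Lambda)$.

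For a good $\alpha$, fewer than $J/2$ columns $i$ have more than $16I\Lambda/J$ $i$-neighbors. These columns support no nonzero word of the slice code. Hence the slice code has an information set in the remaining columns.

Order $\set{X}$ at random, and call column $i$ \emph{private} to $\alpha$ if $\alpha$ comes after all its $i$-neighbors. Each position of the above information set lies in a private column with probability at least $\eps/(17\Lambda)$. If a word supported on the slices in $\set{X}$ satisfies the new row, then its first nonzero slice vanishes on its private columns. The rank of the new checks on the code of the first $m$ rows is thus at least the number of private information positions. Taking expectations gives
\begin{align*}
 k_{m+1}(U)\leq\Big(1-\frac{\eps}{136\Lambda^2}\Big)N.
\end{align*}
Since $N^s\leq\sum_\alpha n_\alpha^s$, this proves~\eqref{eq:slices} for large $\Delta$.

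We start from $k_{\lceil J/2\rceil}(U)^s\leq|U|$, which holds for every finite $U$. Induction with~\eqref{eq:slices} gives $k_J(U)^s\leq\zeta^{\lfloor J/2\rfloor}|U|$. For $\log|U|\leq7J\log\Delta$ and large $\Delta$, it follows that
\begin{align*}
 \frac{k_J(U)}{|U|}\leq\Big(\frac{k_J(U)}{|U|}\Big)^s
 \leq\zeta^{\lfloor J/2\rfloor}|U|^{1-s}
 \leq2^{-J/\Lambda^4}\leq\Delta^{-1/4}.
\end{align*}
This proves~\eqref{eq:dim}.

\end{document}
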